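\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{tr}
\newcommand{\vol}{\,\mathrm{Vol}_{\eta}}
\newcommand{\lap}{\triangle}
\newcommand{\gr}{\nabla f}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mohamed and Vassilev: if a closed seven dimensional quaternionic contact manifold attains equality in the Lichnerowicz-type estimate for the sub-Laplacian, and the $P$-function of an extremal eigenfunction $f$ is non-negative, then the manifold is the 3-Sasakian sphere. The Ricci identity shows that the qc-scalar curvature $S$ is constant along the horizontal gradient of $f$. As a result, $(S-2)f$ vanishes at its critical points, hence everywhere, and this forces the torsion to be zero.
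\end{abstract}

\title[A short proof of the qc Obata theorem]{A short proof of the quaternionic contact Obata theorem in dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The qc Obata theorem in dimension seven}

The purpose of this note is to simplify the proof of the following rigidity theorem for quaternionic contact (qc) manifolds, due to Mohamed and Vassilev \cite{MV}. Here $H$ is the horizontal bundle, $g$ is its metric, and $\nabla$ is the Biquard connection, with normalized qc-scalar curvature $S$ and torsion tensor $T^0$. The sub-Laplacian is $\lap u=-\Tr^g(\nabla^2u)$. Section \ref{ss:qc} contains the definitions.

\begin{thrm}\label{t:main}
Let $(M,\eta)$ be a closed connected seven dimensional qc manifold on which
\begin{equation}\label{e:Lich}
\mathcal L(X,X)\overset{def}{=}2Sg(X,X)+\frac{10}{3}T^0(X,X)\ge 4g(X,X),\qquad X\in H.
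\end{equation}
Assume that the sub-Laplacian has an eigenfunction $f$ with eigenvalue $4$ whose $P$-function is non-negative. Then $(M,\eta)$ is qc-equivalent to the standard 3-Sasakian sphere.
\end{thrm}

The $P$-form of $f$, introduced in \cite{IPV2}, is the horizontal 1-form
\begin{equation}\label{e:P}
P_f(X)=\sum_{a=1}^4\nabla^3f(X,e_a,e_a)+\sum_{s=1}^3\sum_{a=1}^4\nabla^3f(I_sX,e_a,I_se_a)-4S\,df(X)+4T^0(X,\gr),
\end{equation}
and non-negativity of the $P$-function $P_f(\gr)$ means that
\begin{equation}\label{e:Ppos}
-\int_MP_f(\gr)\vol\ge0.
\end{equation}
In \cite[Theorem 1.1]{MV} the first eigenvalue is assumed to be $4$ and \eqref{e:Ppos} is required of all first eigenfunctions, so that statement is contained in Theorem \ref{t:main}.

The theorem settles the equality case of an estimate of Ivanov, Petkov and Vassilev \cite{IPV2}: when \eqref{e:Lich} holds and the eigenfunctions satisfy \eqref{e:Ppos}, every non-zero eigenvalue is at least $4$. In the same paper they showed that the sphere satisfies these conditions and attains the bound, and they proved Theorem \ref{t:main} when $T^0=0$ and $S=2$. Their estimate and rigidity theorem in dimensions above seven are in \cite{IPV1} and \cite{IPV3}, respectively.

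The problem is therefore to show that $T^0=0$ and $S=2$. In \cite{MV} this is done in twelve lemmas. The formula for the mixed curvature $R(\xi_i,X,Y,Z)$ is used there to derive a linear system for $\nabla T^0$, which is then analyzed in the frame $\gr,I_1\gr,I_2\gr,I_3\gr$. This determines in turn the vertical Hessian of $f$, the differential of $S$, and the components of $T^0$.

We need neither the mixed curvature nor any of these component calculations. After deriving the known equations of the equality case in Lemma \ref{l:basic}, we argue in three steps.
\begin{enumerate}[label=\arabic*.]
\item The Ricci identity gives two expressions for the trace of the vertical Hessian of $f$. They differ by a non-zero multiple of $dS(\gr)$, so $dS(\gr)=0$.
\item It follows that $(S-2)f$ is zero at each of its critical points. By compactness it is zero everywhere, and unique continuation gives $S=2$.
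\item The form $\mathcal L-4g$ is non-negative and has trace $8(S-2)=0$. It therefore vanishes, and so does $T^0$.
\end{enumerate}

Several ingredients come from earlier work. The integral formula behind Lemma \ref{l:basic} is from \cite{IPV2}, and differentiating the Hessian equation and applying the Ricci identities is the method of \cite{IPV3}. The idea of treating $\mathcal L-4g$ as a non-negative form with $\gr$ in its kernel is from \cite{MV}. The identities \eqref{e:mixed}, \eqref{e:key} and \eqref{e:divE} also occur in \cite{MV}; see Lemmas 2.4, 2.5 and 2.7 there and their proofs. What is new is the direct derivation in the first step and the way the other two steps finish the argument. No result of \cite{MV} is assumed. Apart from the general formulas of Section \ref{ss:qc}, we quote only unique continuation for the Riemannian Laplacian and the case $T^0=0$, $S=2$ of the theorem. Both are used in \cite{MV} as well.

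\subsection{The Riemannian and CR cases}

On a closed Riemannian $n$-manifold with $\Ric\ge n-1$, the first non-zero eigenvalue of the Laplacian is at least $n$ by a theorem of Lichnerowicz \cite{Li}. Obata \cite{O} identified the unit sphere as the only manifold for which it equals $n$.

The estimate was carried over to strictly pseudoconvex CR manifolds by Greenleaf \cite{Gr}, with dimensions five and three treated in \cite{LL} and \cite{Chi}. For the equality case see \cite{LW,IV3}. There too the main difficulty is the vanishing of the torsion. Li and Wang \cite{LW} use compactness for this purpose through an integration by parts, whereas we use it through the extrema of a single function.

\subsection{Conventions}
\begin{enumerate}[label=\alph*)]
\item The vectors $X,Y,Z$ are horizontal, and $A$ is an arbitrary tangent vector.
\item The indices $s,t$ run over $1,2,3$, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
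\item $e_1,\dots,e_4$ is a local orthonormal frame of $H$. An expression in which $e_a$ occurs twice is summed over $a$.
\item The direction of differentiation is written first, as in $\nabla^3f(X,Y,A)=(\nabla_X\nabla^2f)(Y,A)$.
\item $\gr$ is the horizontal gradient of $f$, and $f_s=df(\xi_s)$.
\end{enumerate}

\section{Proof of the main Theorem}

\subsection{Qc structures and the Biquard connection}\label{ss:qc}

The facts in this subsection hold on every seven dimensional qc manifold. They come from \cite{Biq,D,IMV,IV} and are collected, with our conventions, in \cite[Section 2]{IPV3}.

The rank four bundle $H$ is locally the kernel of $\eta=(\eta_1,\eta_2,\eta_3)$. It carries a metric $g$ and local orthogonal complex structures $I_s$, with $I_iI_j=-I_jI_i=I_k$, such that
\[
d\eta_s(X,Y)=2\omega_s(X,Y),\qquad \omega_s(X,Y)=g(I_sX,Y).
\]
Forms $\eta$ which differ by an $SO(3)$-valued function are called qc-equivalent. As in \cite{IPV2,MV}, the definition includes Duchemin's integrability condition: there are Reeb fields $\xi_s$ with $\eta_s(\xi_t)=\delta_{st}$ and $d\eta_s(\xi_t,X)=-d\eta_t(\xi_s,X)$. They span the vertical bundle $V$. Declaring them orthonormal and orthogonal to $H$ extends $g$ to a Riemannian metric $h$.

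The Biquard connection preserves $H$, $V$ and $h$, and the globally defined tensor $\sum_sI_s\otimes\xi_s$ is parallel. Its torsion satisfies $T(X,Y)=2\sum_s\omega_s(X,Y)\xi_s$ and $T(\xi_s,X)\in H$. Write $T(\xi_s,X,Y)=g(T(\xi_s,X),Y)$. The tensor $T^0$ is symmetric and trace-free, and
\begin{equation}\label{e:tor}
T^0(X,Y)=\sum_sT(\xi_s,I_sX,Y),\qquad T(\xi_s,X,Y)=-\frac14\left[T^0(I_sX,Y)+T^0(X,I_sY)\right].
\end{equation}

Let $R=[\nabla,\nabla]-\nabla_{[\,,\,]}$ be the curvature. Put $\Ric(X,Y)=g(R(e_a,X)Y,e_a)$, $24S=\Ric(e_a,e_a)$ and $4\rho_s(X,Y)=g(R(X,Y)e_a,I_se_a)$. Then
\begin{align}
\Ric(X,Y)&=4T^0(X,Y)+6Sg(X,Y),\label{e:Ric}\\
2\rho_s(X,Y)&=T^0(X,I_sY)-T^0(I_sX,Y)-2S\omega_s(X,Y),\label{e:rho}\\
R(X,Y)\xi_i&=2\rho_k(X,Y)\xi_j-2\rho_j(X,Y)\xi_k.\label{e:Rxi}
\end{align}
Every smooth function $f$ satisfies the Ricci identities
\begin{align}
\nabla^2f(X,Y)-\nabla^2f(Y,X)&=-2\sum_sf_s\,\omega_s(X,Y),\label{e:R1}\\
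\nabla^2f(X,\xi_s)-\nabla^2f(\xi_s,X)&=T(\xi_s,X,\gr),\label{e:R2}\\
\nabla^3f(X,Y,A)-\nabla^3f(Y,X,A)&=-df(R(X,Y)A)-2\sum_s\omega_s(X,Y)\nabla^2f(\xi_s,A).\label{e:R3}
\end{align}
When $M$ is closed, $\int_M\nabla\sigma(e_a,e_a)\vol=0$ for each horizontal 1-form $\sigma$, where $\mathrm{Vol}_\eta=\eta_1\wedge\eta_2\wedge\eta_3\wedge\sum_s\omega_s\wedge\omega_s$. Lastly, by \cite[Lemma 5.1]{IPV1} the non-negative Laplacian of $h$ is
\begin{equation}\label{e:laph}
\lap^hf=\lap f-\sum_s\nabla^2f(\xi_s,\xi_s).
\end{equation}

\subsection{Basic identities}

From now on $M$ and $f$ are as in Theorem \ref{t:main}. Set
\begin{equation}\label{e:defs}
E=\mathcal L-4g=2(S-2)g+\frac{10}3T^0,\qquad \kappa=3+\frac85(S-2),\qquad \Theta(X)=\sum_s\nabla^2f(I_sX,\xi_s).
\end{equation}
The symmetric form $E$ is non-negative by \eqref{e:Lich}, and $\Tr E=8(S-2)$. The next lemma is known, see \cite[Remark 4.1]{IPV2} and \cite[Section 2.2]{MV}. We prove it for completeness.

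\begin{lemma}\label{l:basic}
The eigenfunction $f$ satisfies
\begin{gather}
\nabla_X\gr=-fX-\sum_sf_sI_sX,\label{e:Hess}\\
E(X,\gr)=0,\qquad T^0(I_s\gr,\gr)=0,\label{e:ker}\\
\Theta(X)=-\kappa\,df(X).\label{e:Theta}
\end{gather}
\end{lemma}

\begin{proof}
Let $B$ be the symmetric trace-free part of the horizontal Hessian of $f$. By \eqref{e:R1} and $\lap f=4f$, we have $\nabla^2f=B-fg-\sum_sf_s\omega_s$ on $H$. Since $\sum_sI_s\otimes\xi_s$ is parallel,
\begin{equation}\label{e:third}
\nabla^3f(X,Y,Z)=\nabla B(X,Y,Z)-df(X)g(Y,Z)-\sum_s\nabla^2f(X,\xi_s)\,\omega_s(Y,Z).
\end{equation}
Inserting this in \eqref{e:P} gives
\begin{equation}\label{e:P2}
P_f(X)=-4\Theta(X)-4(1+S)df(X)+4T^0(X,\gr).
\end{equation}
Now apply \eqref{e:R3} to the triple $(e_a,X,e_a)$. Using \eqref{e:third} on the left, and \eqref{e:Ric}, \eqref{e:R2} and \eqref{e:tor} on the right, we obtain
\begin{align*}
\nabla B(e_a,e_a,X)+3df(X)-\Theta(X)&=\Ric(X,\gr)+2\sum_s\nabla^2f(\xi_s,I_sX)\\
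&=6S\,df(X)+2T^0(X,\gr)+2\Theta(X).
\end{align*}
Eliminating $\Theta$ by \eqref{e:P2} leaves
\begin{equation}\label{e:divB}
\nabla B(e_a,e_a,X)=\frac32E(X,\gr)-\frac34P_f(X).
\end{equation}
The divergence formula for $\sigma=B(\cdot,\gr)$ therefore reads
\[
\int_M|B|^2\vol+\frac32\int_ME(\gr,\gr)\vol-\frac34\int_MP_f(\gr)\vol=0.
\]
By \eqref{e:Ppos} and $E\ge0$, it follows that $B=0$, which is \eqref{e:Hess}, and that $E(\gr,\gr)=0$. A null vector of a non-negative form lies in its kernel, so $E(X,\gr)=0$. Equivalently, $T^0(X,\gr)=-\frac35(S-2)df(X)$, and taking $X=I_s\gr$ completes \eqref{e:ker}. Finally, \eqref{e:divB} now gives $P_f=0$, so \eqref{e:P2} becomes \eqref{e:Theta}.
\end{proof}

\subsection{The key identity}

\begin{lemma}\label{l:key}
At every point of $M$ we have
\begin{equation}\label{e:key}
dS(\gr)=0,\qquad \sum_s\nabla^2f(\xi_s,\xi_s)=-\kappa f.
\end{equation}
\end{lemma}

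\begin{proof}
We first show that
\begin{equation}\label{e:mixed}
\nabla^2f(\gr,\xi_i)=0.
\end{equation}
Apply \eqref{e:R3} to $(\gr,I_i\gr,\gr)$. The curvature term is zero because $\nabla$ is metric, so \eqref{e:third} with $B=0$ gives
\[
|\gr|^2\,\nabla^2f(\gr,\xi_i)=-2|\gr|^2\,\nabla^2f(\xi_i,\gr).
\]
The two second derivatives are equal by \eqref{e:R2}, \eqref{e:tor} and \eqref{e:ker}. This proves \eqref{e:mixed} where $\gr\ne0$, and elsewhere it is trivial.

Next, by \eqref{e:Rxi} and \eqref{e:rho}, the $\xi_k$-component of $\sum_sR(X,I_sX)\xi_s$ is
\[
2\rho_i(X,I_jX)-2\rho_j(X,I_iX)=2T^0(X,I_kX).
\]
Put $\tau=\sum_s\nabla^2f(\xi_s,\xi_s)$. Applying \eqref{e:R3} to $(X,I_sX,\xi_s)$ and summing over $s$, we get
\begin{equation}\label{e:main}
\sum_s\nabla^3f(X,I_sX,\xi_s)-\sum_s\nabla^3f(I_sX,X,\xi_s)=-2\tau|X|^2-2\sum_sf_s\,T^0(X,I_sX).
\end{equation}
The first sum equals $(\nabla_X\Theta)(X)$, so \eqref{e:Theta} and \eqref{e:Hess} yield
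\begin{equation}\label{e:first}
\sum_s\nabla^3f(X,I_sX,\xi_s)=\kappa f|X|^2-d\kappa(X)df(X).
\end{equation}
We use \eqref{e:main} in two ways.

\emph{Take the trace over $X=e_a$.} The torsion term drops out since $T^0$ is symmetric. Passing to the frame $I_se_a$ shows that $\nabla^3f(I_se_a,e_a,\xi_s)=-\nabla^3f(e_a,I_se_a,\xi_s)$. Thus \eqref{e:first} gives $2[4\kappa f-d\kappa(\gr)]=-8\tau$, that is,
\begin{equation}\label{e:tau1}
\tau=-\kappa f+\frac14d\kappa(\gr).
\end{equation}

\emph{Take $X=\gr$.} This time the torsion term drops out by \eqref{e:ker}. To find the second sum in \eqref{e:main}, let $W=f\gr-\sum_tf_tI_t\gr$. From \eqref{e:Hess} and $I_tI_s=-I_sI_t-2\delta_{st}$ we have
\[
\nabla_{I_s\gr}\gr=-I_sW+2f_s\gr.
\]
Differentiate \eqref{e:mixed} along $I_s\gr$. The term containing the derivative of the Reeb field vanishes by \eqref{e:mixed}, since $\nabla$ preserves $V$. Using \eqref{e:mixed} once more, and then \eqref{e:Theta}, we find
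\[
\sum_s\nabla^3f(I_s\gr,\gr,\xi_s)=-\sum_s\nabla^2f(\nabla_{I_s\gr}\gr,\xi_s)=\Theta(W)=-\kappa f|\gr|^2.
\]
Together with \eqref{e:first}, this turns \eqref{e:main} into $[2\kappa f-d\kappa(\gr)]\,|\gr|^2=-2\tau|\gr|^2$. Hence
\begin{equation}\label{e:tau2}
\tau=-\kappa f+\frac12d\kappa(\gr)\qquad\text{wherever }\gr\neq0.
\end{equation}

Comparing \eqref{e:tau1} with \eqref{e:tau2} gives $d\kappa(\gr)=0$, which holds trivially at the zeros of $\gr$ as well. Since $d\kappa=\frac85dS$, this is the first claim. The second now follows from \eqref{e:tau1}.
\end{proof}

\subsection{Constancy of the qc-scalar curvature}

\begin{lemma}\label{l:S}
We have $S=2$ on $M$.
\end{lemma}

\begin{proof}
Take the divergence of $E(\cdot,\gr)=0$. By \eqref{e:Hess} and the symmetry of $E$,
\begin{equation}\label{e:divE}
\nabla E(e_a,e_a,\gr)=-E(e_a,\nabla_{e_a}\gr)=f\Tr E=8(S-2)f.
\end{equation}
Thus the smooth function
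\[
w=(S-2)f
\]
vanishes wherever $\gr$ does. On the other hand, Lemma \ref{l:key} gives
\[
dw(\gr)=(S-2)|\gr|^2.
\]
At a critical point of $w$ we therefore have $S=2$ or $\gr=0$, and in both cases $w=0$. As $M$ is closed, the maximum and the minimum of $w$ are zero. Hence $(S-2)f\equiv0$.

In particular $\kappa f=3f$, so \eqref{e:laph} and \eqref{e:key} give
\begin{equation}\label{e:seven}
\lap^hf=7f.
\end{equation}
A non-zero eigenfunction of the Laplacian of a connected Riemannian manifold cannot vanish on a non-empty open set \cite{Aron}. Consequently $S=2$ on a dense set, and by continuity on all of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

By Lemma \ref{l:S}, the non-negative form $E$ has trace $8(S-2)=0$. Hence $E=0$, and \eqref{e:defs} gives $T^0=0$. According to \cite[Corollary 1.2]{IPV2}, see also \cite[Theorem 8.3]{IV15}, a closed connected seven dimensional qc manifold with $T^0=0$ and $S=2$, whose sub-Laplacian has the eigenvalue $4$, is qc-equivalent to the standard 3-Sasakian sphere. The theorem follows. \qed

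\begin{rmrk}
At this stage the result just quoted amounts to Obata's theorem. Indeed, a qc structure with $T^0=0$ and $S=2$ is locally 3-Sasakian \cite[Theorem 1.3]{IMV}, so $h$ is Einstein with $\Ric^h=6h$ \cite{Kas}. By \eqref{e:seven} and \cite{O}, $(M,h)$ is the unit sphere. The local hyper-K\"ahler triples on its cone $\mathbb R^8\setminus\{0\}$ are parallel, hence constant, and on overlaps they differ by rotations. The qc structure is thus induced by a single linear hyper-K\"ahler structure on $\mathbb R^8$.
\end{rmrk}

\end{document}
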